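\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
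\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Bruhat--Tits stratification at vertex level]{A short proof of the Bruhat--Tits
stratification of ramified unitary Rapoport--Zink spaces at vertex level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of He, Luo and Shi on the reduced locus of the basic ramified
unitary Rapoport--Zink space of signature $(n-1,1)$ at vertex level. The proof includes the
reducedness of the Bruhat--Tits strata and their identification, as schemes, with closed
Deligne--Lusztig varieties. Beyond the foundations of Rapoport--Zink spaces, it consists of linear
algebra and a comparison of tangent spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the reduced locus of the basic Rapoport--Zink space $\cN$ attached to a ramified
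unitary group of signature $(n-1,1)$ and to the stabilizer of a vertex lattice.

In the unramified hyperspecial case, Vollaard and Wedhorn \cite{Vol,VW} covered the reduced locus by
Deligne--Lusztig varieties indexed by vertex lattices. For ramified groups,
Rapoport--Terstiege--Wilson \cite{RTW} treated the self-dual level, Wu \cite{Wu} the exotic smooth
levels, and He--Luo--Shi \cite{HLS} all vertex levels. Zachos and Zhao \cite{ZZ1,ZZ2} take the
results of \cite{HLS} as input in their study of splitting models. There are parallel results of
He--Zhou \cite{HZ} for spinor groups and of Muller \cite{Mul} for unramified unitary groups at
parahoric level. After perfection, such decompositions are explained by the group theory of
G\"ortz--He--Nie \cite{GHN}.

The main theorem of \cite{HLS} states that
\[
\cN_\red=\Bigl(\bigcup_{\Lambda_1}\cZ(\Lambda_1)\Bigr)\cup
\Bigl(\bigcup_{\Lambda_2}\cY(\Lambda_2^\sharp)\Bigr),
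\]
and determines the inclusions among the strata on the right. The strata are defined by moduli
problems, so the equality includes the assertion that they are reduced. We reprove the theorem in
this scheme-theoretic form, under the same hypotheses. The argument of \cite{HLS} has three main
steps, and we replace each of them.

The first step is topological flatness: $\cN$ has the same points as the moduli space defined by the
wedge condition. In \cite{HLS} this is deduced from Smithling's work \cite{Sm1,Sm2} on permissible
sets in affine Weyl groups. We write down a lift of each point to characteristic zero
(Proposition \ref{prop:lift}).

The second step is the crucial lemma, which attaches a vertex lattice to a Dieudonn\'e module $M$.
As in \cite{Vol}, one saturates $M$ and its dual under a Frobenius operator $\tau$. The proof in
\cite{HLS,HZ} runs inductions along the two saturation chains, compares their lengths, and separates
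four cases. We deduce the lemma from two applications of a three-line statement
(Lemma \ref{lem:exchange}).

The third step is reducedness. In \cite{HLS} it rests on new local models for the strata, the
coherence conjecture, and Frobenius splitting of affine Schubert varieties. The identification with
Deligne--Lusztig varieties is a further argument, which uses the charts of \cite{Luo} and windows
over Cohen rings of imperfect fields. We obtain both results at once and use none of these tools.
Over a stratum there is a universal isogeny out of a constant group. Its kernel on Lie algebras
embeds the stratum in a Grassmannian, and we check that the image satisfies enough equations to be
reduced (\S\ref{sec:relation}).

\begin{remark}
Several ingredients of the third step are known. Describing isogenies out of a superspecial group by
subbundles of its Lie algebra goes back to Moret-Bailly \cite{MB}. Tangent spaces were used to prove
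reducedness of smooth strata by Li--Zhu \cite{LZ} and He--Li--Shi--Yang \cite{HLSY}. The comparison
of Deligne--Lusztig varieties with Schubert varieties is a formal version of \cite[\S5.2]{GY}. The
singularities that result are those found in \cite{HLS}; the rings in question were studied by Conca
\cite{Con}.
\end{remark}

\begin{remark}
The paper \cite{HLS} also decomposes each stratum into fine Deligne--Lusztig varieties, deduces
irreducibility and connectedness statements, and makes a comparison with Kottwitz--Rapoport strata.
We neither use nor revisit these complements.
\end{remark}

\subsection{Notation}
\begin{itemize}
\item $F/F_0$ is a ramified quadratic extension of $p$-adic fields with $p$ odd, and $\pi\in F$,
$\pi_0=\pi^2\in F_0$ are uniformizers. The residue field is $\F_q$, with algebraic closure $\F$. The
completed maximal unramified extensions are $\breve F$ and $\breve F_0$, with Frobenius $\sigma$. We
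put $W=O_{\breve F_0}$.
\item A lattice in a hermitian space over $F$ or $\breve F$ means a lattice over $O_F$ or
$O_{\breve F}$. Its dual is written $\Lambda^\sharp$. It is a \emph{vertex lattice} if
$\pi\Lambda^\sharp\subseteq\Lambda\subseteq\Lambda^\sharp$. Its \emph{type} is then the even integer
$t(\Lambda)=[\Lambda^\sharp:\Lambda]$, where $[B:A]$ is the length of $B/A$. We put
$\breve\Lambda=\Lambda\otimes_{O_F}O_{\breve F}$.
\item A subbundle is a locally direct summand. We write $I_2(x)$ for the ideal of $2\times2$ minors
of a matrix $x$, and $I_2(x;y)$ for that of $x$ stacked on $y$. If $J$ is an alternating matrix, the
entries of $x^tJx$ lie in $I_2(x)$.
\end{itemize}

\section{Statements of the main results}
\subsection{Bruhat--Tits strata}
Fix $n\geq1$, an even integer $0\leq h\leq n$, and a framing object $\bX$ of rank $n$ and type $h$.
These determine a Rapoport--Zink space $\cN$, flat over $O_{\breve F}$, with special fiber $\ov\cN$,
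and a hermitian space $\bV$ of dimension $n$ over $F$. The definitions are recalled in
\S\ref{sec:RZ}. In \cite{HLS} the space $\cN$ is called $\cN^{[h]}_{n,\varepsilon}$.

Every lattice $A\subset\bV$ gives a strict $O_{F_0}$-module $X_A$ over $\F$ with Dieudonn\'e module
$\breve A$. It has a \emph{framing}, that is, a quasi-isogeny to $\bX$. For a point
$(X,\iota,\lambda,\rho)$ of $\ov\cN$, we frame $X$ by $\rho$ and $X^\vee$ by $\rho\lambda^{-1}$. We
write $X_1\preceq X_2$ if the quasi-isogeny $X_1\to X_2$ given by the framings is an isogeny.

\begin{definition}
Let $\Lambda_1,\Lambda_2\subset\bV$ be vertex lattices of types $t_1\geq h$ and $t_2\leq h$. The
stratum $\cZ(\Lambda_1)$ is the subfunctor of $\ov\cN$ on which $X_{\Lambda_1}\preceq X$. The
stratum $\cY(\Lambda_2^\sharp)$ is the subfunctor on which $X_{\Lambda_2^\sharp}\preceq X^\vee$, or
dually $X\preceq X_{\Lambda_2}$.
\end{definition}
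Both are closed formal subschemes of $\ov\cN$ by \cite[Prop.~2.9]{RZ}. Throughout,
$\Lambda_1,\Lambda_1'$ denote vertex lattices in $\bV$ of type $\geq h$, and $\Lambda_2,\Lambda_2'$
vertex lattices of type $\leq h$.

\subsection{Bruhat--Tits stratification}
\begin{theorem}[He--Luo--Shi]\label{thm:main}
The strata are reduced projective $\F$-schemes, and
\[
\cN_\red=\Bigl(\bigcup_{\Lambda_1}\cZ(\Lambda_1)\Bigr)\cup
\Bigl(\bigcup_{\Lambda_2}\cY(\Lambda_2^\sharp)\Bigr).
\]
They satisfy the following relations.
\begin{enumerate}
\item $\cZ(\Lambda_1)\subseteq\cZ(\Lambda_1')\iff\Lambda_1\supseteq\Lambda_1'$.
\item $\cY(\Lambda_2^\sharp)\subseteq\cY(\Lambda_2'^\sharp)\iff\Lambda_2\subseteq\Lambda_2'$.
\item $\cZ(\Lambda_1)\cap\cY(\Lambda_2^\sharp)\neq\emptyset\iff\Lambda_1\subseteq\Lambda_2$.
\item $\cZ(\Lambda_1)\subseteq\cY(\Lambda_2^\sharp)\iff t_1=h$ and $\Lambda_1\subseteq\Lambda_2$.
\item $\cY(\Lambda_2^\sharp)\subseteq\cZ(\Lambda_1)\iff t_2=h$ and $\Lambda_1\subseteq\Lambda_2$.
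\item If $\Lambda$ has type $h$, then $\cZ(\Lambda)=\cY(\Lambda^\sharp)\cong\Spec\F$.
\end{enumerate}
\end{theorem}
The points in (6) are called the \emph{worst points}.

\subsection{Relation to Deligne--Lusztig varieties}\label{sec:table}
We treat the two kinds of strata and their intersections together. Let $\cS$ be one of the functors
in the table, where $\Lambda_1\subseteq\Lambda_2$ in the last row, and let $X',A,B,d,r$ be as shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
\text{case}&\cS&X'&A&B&\text{form on }\Omega&d&r\\ \hline
(\cZ)&\cZ(\Lambda_1)&X&\Lambda_1&\Lambda_1^\sharp&\text{symplectic}&(t_1-h)/2&h\\
(\cY)&\cY(\Lambda_2^\sharp)&X^\vee&\Lambda_2^\sharp&\pi^{-1}\Lambda_2&\text{orthogonal}&(h-t_2)/2&n-h\\
(\cZ\cY)&\cZ(\Lambda_1)\cap\cY(\Lambda_2^\sharp)&X&\Lambda_1&\Lambda_2&\text{zero}&(t_1-h)/2&(h-t_2)/2
\end{array}
\]
In each case $\pi B\subseteq A\subseteq B$, and by duality $\cS$ is the locus in $\ov\cN$ where
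\begin{equation}\label{eq:sandwich}
X_A\preceq X'\preceq X_B.
\end{equation}
Put $\Omega=(\pi B/\pi A)\otimes_{\F_q}\F$, with Frobenius $\Phi$. Writing $(\,,\,)$ for the
hermitian form, we equip $\Omega$ with $(x,y)\bmod\pi$ in case $(\cY)$, and with
$\pi^{-1}(x,y)\bmod\pi$ otherwise. Let $\Gr$ be the smooth projective scheme of isotropic subspaces
$U\subseteq\Omega$ of dimension $d$. Note that $r=\dim U^\perp/U$. We define a closed subscheme
\[
S=\bigl\{U\in\Gr\ \big|\ \textstyle\bigwedge^{d+2}(U\oplus\Phi U\to\Omega)=0\bigr\},
\]
where $\Phi U$ is the pull-back of the subbundle $U$ by the $q$-Frobenius of the base. The condition
is equivalent to $\bigwedge^2(U\to\Omega/\Phi U)=0$, and also to $\bigwedge^2(\Phi U\to\Omega/U)=0$.
On points it says that $\dim(U\cap\Phi U)\geq d-1$. So $S_\red$ is the closed Deligne--Lusztig
variety called $S_{\Lambda_1}$, $R_{\Lambda_2^\sharp}$ or $S_{[\Lambda_1,\Lambda_2]}$ in \cite{HLS}.

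\begin{theorem}\label{thm:DL}
In all three cases, $X\mapsto\ker(\Lie X_A\to\Lie X')$ defines an isomorphism of schemes
$\Psi:\cS\to S_\red$.
\end{theorem}

The local properties of the strata come out of the same proof.

\begin{corollary}\label{cor:local}
Assume $t_1>h$ and $t_2<h$ for those of $\Lambda_1,\Lambda_2$ which occur in $\cS$. Then $\cS$ is
normal, Cohen--Macaulay, and smooth away from the worst points. Moreover:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{dimension}&\text{smooth iff}&\text{if singular, Gorenstein iff}\\ \hline
(\cZ)&(t_1+h)/2&t_1=h+2&t_1=3h+4,\text{ or }h=0\text{ and }4\mid t_1\\
(\cY)&n-(h+t_2)/2-1&t_2=h-2\text{ or }h\geq n-1&t_2=3h-2n\\
(\cZ\cY)&(t_1-t_2)/2-1&t_1=h+2\text{ or }t_2=h-2&t_1+t_2=2h
\end{array}
\]
\end{corollary}

\begin{remark}
The Gorenstein cases with $h=0$ and $t_1=8,12,\dots$ are missing from the list in \cite{HLS}. For
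$h=0$ the singularity is the second Veronese subring of a polynomial ring in $t_1/2$ variables.
\end{remark}

\section{Rapoport--Zink spaces}\label{sec:RZ}
In this section we recall the moduli problem and prove the two facts about its flat closure that we
need.

\subsection{Review of strict $O_{F_0}$-modules}
A strict $O_{F_0}$-module is a $p$-divisible group $X$ with an $O_{F_0}$-action that induces the
structural action on $\Lie X$. All our modules are biformal, meaning that $X$ and its Faltings dual
$X^\vee$ are formal. We use the following standard facts; see \cite{ACZ} and \cite[App.~B]{Far}.
\begin{enumerate}
\item[(D1)] There is an exact sequence of vector bundles $0\to\Fil X\to D(X)\to\Lie X\to0$, which is
functorial and compatible with base change. There is a functorial perfect pairing
$\langle\,,\,\rangle$ between $D(X)$ and $D(X^\vee)$, for which $\Fil X^\vee=(\Fil X)^\perp$.
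\item[(D2)] Over $\F$, these modules are classified by their covariant relative Dieudonn\'e modules
$M$, which are free over $W$. One has $D(X)=M/\pi_0M$ and $\Lie X=M/\uV M$. The operator $\uV$
corresponds to the $q$-Frobenius isogeny $\Fr_X:X\to X^{(q)}$.
\item[(D3)] (Grothendieck--Messing) For $X$ over $\F[\epsilon]=\F[\epsilon]/(\epsilon^2)$ with
reduction $X_0$, there is a functorial identification $D(X)=D(X_0)\otimes\F[\epsilon]$. The
deformation $X$ is determined by the submodule $\Fil X$.
\end{enumerate}

\subsection{Two Rapoport--Zink spaces}
Over an $O_{\breve F}$-scheme on which $\pi$ is locally nilpotent, consider triples
$(X,\iota,\lambda)$ of the following kind. The module $X$ has relative height $2n$ and dimension
$n$, and $\iota$ extends the $O_{F_0}$-action to $O_F$. We write $\Pi=\iota(\pi)$, and let $\Pi$ act
on $X^\vee$ by $-\iota(\pi)^\vee$. The map $\lambda:X\to X^\vee$ is a polarization commuting with
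$\Pi$, whose kernel lies in $X[\Pi]$ and has order $q^h$. Thus there is an isogeny
$\lambda':X^\vee\to X$ with $\lambda'\lambda=\Pi$. On $\Fil X$ we require
\begin{equation}\label{eq:signature}
\det(T-\Pi)=(T-\pi)(T+\pi)^{n-1},\qquad
\textstyle\bigwedge^2(\Pi+\pi)=0,\qquad\bigwedge^n(\Pi-\pi)=0.
\end{equation}
If $h=n$ we also impose the \emph{spin condition} that $\Pi+\pi$ is nowhere zero on $\Fil X$.

The framing object $\bX$ is such a triple over $\F$, with all relative slopes $1/2$. The formal
scheme $\cN^\wedge$ classifies triples together with an $O_F$-linear quasi-isogeny $\rho$ of height
$0$ to $\bX$, defined modulo $\pi$ and respecting the polarizations. It is locally formally of finite
type over $O_{\breve F}$ \cite{RZ}. Its closed formal subscheme $\cN$ is defined by the ideal of
$\pi$-power torsion.

Let $N$ be the rational Dieudonn\'e module of $\bX$, viewed as an $\breve F$-vector space through
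$\iota$. The polarization gives an alternating $\breve F_0$-bilinear form $\langle\,,\,\rangle$ on
$N$, for which $\Pi$ is skew-adjoint. Choose $\delta\in W^\times$ with $\sigma\delta=-\delta$, and
put
\[
(x,y)=\delta\bigl(\langle\Pi x,y\rangle+\pi\langle x,y\rangle\bigr),\qquad
\tau=\Pi\uV^{-1},\qquad\bV=N^{\tau=1}.
\]
Then $\bV$ is a hermitian space over $F$, and $N=\bV\otimes_F\breve F$ with $\tau=1\otimes\sigma$.
The two forms define the same dual lattices. The operator $\tau$ commutes with duality and preserves
volumes, and the $\tau$-stable lattices are the $\breve A$ for $A\subset\bV$. For any lattice
$M\subset N$, it follows that
\begin{equation}\label{eq:index}
[M+\tau^{-1}M:M]=[M+\tau M:M]=[M:M\cap\tau M]=[M^\sharp+\tau M^\sharp:M^\sharp].
\end{equation}

\begin{lemma}[{cf.\ \cite[\S2]{RTW}}]\label{lem:points}
The set $\cN^\wedge(\F)$ consists of the vertex lattices $M\subset N$ of type $h$ such that
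$[M+\tau M:M]\leq1$, and such that $M\neq\tau M$ if $h=n$.
\end{lemma}
\begin{proof}
Apply (D2). The conditions on $\iota$ and $\lambda$ say that $M$ is a vertex lattice of type $h$; the
module of $X^\vee$ is $M^\sharp$. The rank of $\Pi$ on $\Fil X=\pi\tau^{-1}M/\pi^2M$ is the index
\eqref{eq:index}. This translates the condition on $\bigwedge^2$ and the spin condition. Conversely,
if this index is at most $1$, then $\pi_0M\subseteq\uV M\subseteq M$ with both indices $n$. The
remaining conditions hold because $\Pi$ is nilpotent on $\Fil X$ and all vertex lattices of type $h$
have the same volume.
\end{proof}

Let $F'/\breve F$ be a finite extension with ring of integers $R$. Put $M_R=M\otimes_WR$ and
$N'=N\otimes_{\breve F_0}F'$. On these modules $\Pi$ acts through the first factor and $\pi$ through
the second. If $\cF\subset N'$ is a $\Pi$-stable Lagrangian subspace, then $\cF\cap M_R$ and
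$\cF\cap M_R^\sharp$ are direct summands which are orthogonal complements of each other. They are
compatible with $M\subseteq M^\sharp$ and with $\Pi:M^\sharp\to M$. The usual local model diagram
\cite[Thm.~3.16, Prop.~3.33]{RZ}, in its version for strict modules, therefore gives the following.
\begin{enumerate}
\item[(D4)] Let $M\in\cN^\wedge(\F)$. If $\cF$ satisfies \eqref{eq:signature} and $\cF\cap M_R$
reduces to $\uV M/\pi_0M$, then $M$ lifts to a morphism $\Spf R\to\cN^\wedge$.
\end{enumerate}

\subsection{Topological flatness}
\begin{proposition}\label{prop:lift}
We have $\cN(\F)=\cN^\wedge(\F)$.
\end{proposition}
\begin{proof}
Let $M\in\cN^\wedge(\F)$, and take $F'=\breve F(\varpi)$ with $\varpi^2=\pi$. A morphism
$\Spf R\to\cN^\wedge$ factors through $\cN$, so it suffices to find $\cF$ as in (D4). Write
$u=u_++u_-$ for the decomposition of $u\in N'$ along the eigenspaces $N'_\pm=\ker(\Pi\mp\pi)$. These
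are Lagrangian. Note that $\langle(\Pi-\pi)a,b\rangle=\delta^{-1}\ov{(a,b)}$ for $a,b\in N$.

\emph{Step 1.} We find $x\in M$ and $y\in M^\sharp\setminus\pi M^\sharp$, and vectors $v\in M_R$ and
$w\in M^\sharp_R$ congruent to them modulo $\varpi$, such that
\begin{gather}
\uV M\subseteq Wx+\Pi\,\{z\in M\mid(z,y)\in\pi O_{\breve F}\},\label{eq:xy}\\
v_+\in F'w_+,\qquad\langle(\Pi-\pi)v,w\rangle\in\varpi\pi R.\label{eq:vw}
\end{gather}
If $M=\tau M$, then $h<n$, so there is $y\in M$ with $(y,y)$ a unit. Take $x=\Pi y$, $v=(\Pi+\pi)y$
and $w=y$.

If $M\neq\tau M$, take $x\in\uV M\setminus\pi M$ and $y\in\uV M^\sharp\setminus\pi M^\sharp$. We have
\[
(\uV M,\uV M)\subseteq(\uV M,\uV M^\sharp)\subseteq\pi^2O_{\breve F},\qquad
(\uV M^\sharp,\uV M^\sharp)\subseteq\pi O_{\breve F}.
\]
Since $\uV M=Wx+(\uV M\cap\pi M)$, every such choice satisfies \eqref{eq:xy}. If
$x\notin\pi M^\sharp$, we may replace $y$ by $x$. If instead $y\notin M$, we may replace $x$ by
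$\Pi y$. In either case $v=x$ and $w=y$ satisfy \eqref{eq:vw}. In the remaining case
$x\in\pi M^\sharp$ and $y\in M$, and we put
\[
v=x+\varpi y,\qquad w=y+\varpi\Pi^{-1}x.
\]
Then $v_+=\varpi w_+$, and each term of
\[
\delta\langle(\Pi-\pi)v,w\rangle
=\ov{(x,y)}+\varpi\ov{(x,\Pi^{-1}x)}+\varpi\ov{(y,y)}+\pi\ov{(y,\Pi^{-1}x)}
\]
lies in $\varpi\pi R$.

\emph{Step 2.} Put $\ell(u)=\langle(\Pi-\pi)u,w\rangle=-2\pi\langle u_-,w_+\rangle$. As
$y\notin\pi M^\sharp$, there is $z_0\in M_R$ with $\ell(z_0)=1$. In particular $w_+\neq0$. Let
\[
\cF=\{u\in N'\mid u_+\in F'w_+,\ \ell(u)=0\}.
\]
This is the sum of a line in $N'_+$ and its annihilator in $N'_-$. So it is a $\Pi$-stable Lagrangian
satisfying \eqref{eq:signature}. Suppose that $u\in M_R$ has $u_+\in F'w_+$ and
$\ell(u)\in\varpi\pi R$. Since $(\Pi-\pi)^2=-2\pi(\Pi-\pi)$, the vector
\[
u+\frac{\ell(u)}{2\pi}(\Pi-\pi)z_0
\]
lies in $\cF\cap M_R$, and it is congruent to $u$ modulo $\varpi$. This applies to $u=v$, and to
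$u=(\Pi-\pi)z$ for $z$ as in \eqref{eq:xy}. Hence the reduction of $\cF\cap M_R$ contains
$\uV M/\pi_0M$. Both have dimension $n$, so they are equal.
\end{proof}

\subsection{Equations of the flat closure}
Part (2) of the next proposition replaces the strengthened spin condition and the explicit charts of
\cite{Luo}.

\begin{proposition}\label{prop:flat}
\begin{enumerate}
\item Over $\cN$ we have $\bigwedge^2(\Pi-\pi)=0$ on $\Lie X$ and on $\Lie X^\vee$.
\item Let $X\in\ov\cN(\F[\epsilon])$ lift a point $M$ with $\tau M=M$. Then $\Pi$ acts on
$\Lie X^\vee$ as $\epsilon T$, where $T$ is an endomorphism of $M^\sharp/\pi M^\sharp$ with image in
$M/\pi M^\sharp$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work with the universal object over a completed local ring $\wh\cO_{\cN,M}$, in which $\pi$ is not
a zero divisor. For $\Lie X^\vee$, which is dual to $\Fil X$, part (1) is the transpose of
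\eqref{eq:signature}. It follows for $\Lie X$, because $\Lie\lambda$ and $D(\lambda)$ become
isomorphisms when $\pi$ is inverted.

For (2), consider the form $\beta(u,v)=\langle\lambda'u,v\rangle$ on $D(X^\vee)$. It vanishes on
$\Fil X^\vee$ by (D1). Since $\beta(\lambda u,\lambda v)=\langle\Pi u,\lambda v\rangle$, the form
$\beta$ is symmetric and $\Pi$ is skew-adjoint for it. Hence $\beta$ also vanishes on
$(\Pi-\pi)D(X^\vee)$.

Let $e=(e_1,\dots,e_n)$ be a row of vectors of $D(X^\vee)$ lifting a basis of $\Lie X^\vee$, and let
$\pi+Q$ be the matrix of $\Pi$ in this basis. Then $I_2(Q)=0$ and $Q^2=-2\pi Q$. The entries of
$(\Pi-\pi)e-eQ$ lie in $\Fil X^\vee$, so they pair to zero with each other. With
$G_{ij}=\beta(e_i,e_j)$ and $H_{ij}=\beta((\Pi-\pi)e_i,e_j)$, this says that the matrix
\[
C=HQ-\tfrac12Q^tGQ
\]
is alternating. Now $CQ=-2\pi C$, and by transposition $Q^tC=-2\pi C$. Therefore
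$4\pi^2C=Q^tCQ$, which vanishes because $I_2(Q)=0$. We conclude that $C=0$.

If $\tau M=M$, then $\uV M^\sharp=\pi M^\sharp$, so $Q$ vanishes at the closed point. Over
$\F[\epsilon]$ we thus have $Q=\epsilon T$, and $C=0$ gives $H_0T=0$, where $H_0$ is the reduction
of $H$. But $H_0$ is the matrix of the form $\pi_0\langle\,,\,\rangle\bmod\pi_0$ on
$M^\sharp/\pi M^\sharp$, whose radical is $M/\pi M^\sharp$.
\end{proof}

\section{Bruhat--Tits stratification}
In this section we prove Theorem \ref{thm:main} on $\F$-points.

\subsection{The crucial lemma}
For a lattice $P\subset N$, put $T(P)=\sum_{i\geq0}\tau^iP$. This is the smallest $\tau$-stable
lattice containing $P$. Indeed, $P$ lies in some $\breve A$, and a lattice containing its image under
$\tau$ equals that image.

\begin{lemma}\label{lem:exchange}
Let $P\subseteq Q$ be lattices with $[Q+\tau Q:Q]\leq1$. Then $T(P)\subseteq Q$ or $T(Q)=Q+T(P)$.
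\end{lemma}
\begin{proof}
Suppose $T(P)\not\subseteq Q$, and let $i\geq1$ be minimal with $\tau^iP\not\subseteq Q$. Then
$\tau^iP\subseteq\tau Q$, so the bound on the index gives $Q+\tau Q=Q+\tau^iP$. Hence $Q+T(P)$ is
$\tau$-stable.
\end{proof}

The case $i=1$ of this argument occurs in the proof of the crucial lemma in \cite{HLS,HZ}. Allowing
any $i$ is what makes the rest of that proof unnecessary.

\begin{proposition}\label{prop:crucial}
For every $M\in\cN(\F)$ there is a vertex lattice $\Lambda\subset\bV$ with $M\subseteq\breve\Lambda$
or $\breve\Lambda\subseteq M$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:exchange} to $\pi M\subseteq M$. Either $\pi T(M)\subseteq M$, or
$T(M)=M+\pi T(M)$ and then $T(M)=M$ by Nakayama's lemma. So $\pi T(M)\subseteq M$ in both cases.

Now apply the lemma to $M\subseteq M^\sharp$, using \eqref{eq:index}. Suppose first that $T=T(M)$
lies in $M^\sharp$. Then the $\tau$-stable lattice $T^\sharp$ contains $M$, so it contains $T$. Also
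$\pi T^\sharp\subseteq\pi M^\sharp\subseteq M\subseteq T$. Take $\breve\Lambda=T$.

Otherwise $T'=T(M^\sharp)$ equals $M^\sharp+T(M)$, and so $\pi T'\subseteq M$. Then the $\tau$-stable
lattice $\pi^{-1}T'^\sharp$ contains $M^\sharp$, so it contains $T'$. Also
$T'^\sharp\subseteq M\subseteq T'$. Take $\breve\Lambda=T'^\sharp$.
\end{proof}

The following consequence is known \cite[\S3]{RSZ}. It allows us to forget the spin condition.

\begin{corollary}\label{cor:modular}
If $h=n$, then $\bV$ has no vertex lattice of type $n$. Thus the spin condition, which holds for
$\bX$, follows from the other conditions defining $\cN^\wedge$.
\end{corollary}
\begin{proof}
The lattice $M$ of $\bX$ has maximal type and is not $\tau$-stable, so Proposition
\ref{prop:crucial} gives $M\subseteq\breve\Lambda$. The Lagrangian $M/\pi\breve\Lambda^\sharp$ of the
quadratic space $\breve\Lambda/\pi\breve\Lambda^\sharp$ meets its Frobenius conjugate in codimension
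one. So Frobenius exchanges the two families of Lagrangians, and $\Lambda/\pi\Lambda^\sharp$ has no
Lagrangian over $\F_q$. On the other hand, a vertex lattice of type $n$ is a sum of hyperbolic planes
\cite[\S8]{Jac}, and would give a subspace $I=I^\perp$ of $\bV$. As
$(I\cap\Lambda)^\sharp=I+\Lambda^\sharp$, the image of $I\cap\Lambda$ would be such a Lagrangian.
\end{proof}

\subsection{Points of the strata}
We use the notation of \S\ref{sec:table}. For $M\in\cN(\F)$, let $L$ be the Dieudonn\'e module of
$X'$. Thus $L=M^\sharp$ in case $(\cY)$, and $L=M$ otherwise. The point $M$ lies in $\cS$ if and only
if $\breve A\subseteq L\subseteq\breve B$.

\begin{lemma}\label{lem:bijection}
The map $M\mapsto\pi L/\pi\breve A$ is a bijection $\cS(\F)\to S(\F)$.
\end{lemma}
\begin{proof}
Lattices $L$ between $\breve A$ and $\breve B$ correspond to subspaces $U=\pi L/\pi\breve A$ of
$\Omega$. In case $(\cZ)$, the inclusion $\pi M^\sharp\subseteq M$ is automatic, and
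$U^\perp=\pi M^\sharp/\pi\breve A$. In case $(\cY)$, the inclusion $M\subseteq M^\sharp$ is
automatic, and $U^\perp=M/\pi\breve A$. In case $(\cZ\cY)$ both inclusions are automatic. So in each
case $M$ is a vertex lattice of type $h$ if and only if $U$ is isotropic of dimension $d$. By
\eqref{eq:index}, we have $[M+\tau M:M]=\dim(U+\Phi U)/U$. Now apply Lemma \ref{lem:points},
Proposition \ref{prop:lift} and Corollary \ref{cor:modular}.
\end{proof}

\begin{proposition}\label{prop:sets}
The decomposition and the relations (1)--(6) of Theorem \ref{thm:main} hold on $\F$-points.
\end{proposition}
\begin{proof}
In Proposition \ref{prop:crucial}, the first alternative gives $t(\Lambda)\leq h$ and
$M\in\cY(\Lambda^\sharp)$. The second gives $t(\Lambda)\geq h$ and $M\in\cZ(\Lambda)$. This proves
the decomposition. Nested vertex lattices of the same type are equal, which proves (6). For (3), a
common point satisfies $\breve\Lambda_1\subseteq M\subseteq\breve\Lambda_2$. Conversely, every
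lattice between $\Lambda_1$ and $\Lambda_2$ is a vertex lattice, and one of type $h$ gives a common
point. The implications $\Leftarrow$ in (1), (2), (4) and (5) follow from the definitions and (6).

For the other implications, consider case $(\cZ)$ or $(\cY)$, and choose $d$ mutually orthogonal
hyperbolic pairs $e_i,f_i$ in $\Omega$. They can be chosen over $\F_q$, except in case $(\cY)$ with
$r=0$. In that case we choose the first $d-1$ pairs over $\F_q$. Then
\[
U^+=\operatorname{span}(e_1,\dots,e_d),\qquad U^-=\operatorname{span}(f_1,\dots,f_d)
\]
lie in $S(\F)$. In particular $\cS$ is not empty. As $U^+\cap U^-=0$, the intersection of the
lattices $L$ over all points of $\cS$ is $\breve A$. This proves (1) and (2).

If one of $\cZ(\Lambda_1)$ and $\cY(\Lambda_2^\sharp)$ lies in the other, then
$\Lambda_1\subseteq\Lambda_2$ by (3). Take $\cS$ to be the smaller one. Every $U\in S(\F)$ then lies
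in $\pi\breve\Lambda_2/\pi\breve\Lambda_1$ in case $(\cZ)$, and in
$\pi\breve\Lambda_1^\sharp/\pi\breve\Lambda_2^\sharp$ in case $(\cY)$. These subspaces of $\Omega$
are isotropic, whereas $U^+$ and $U^-$ pair perfectly. Hence $d=0$, which proves (4) and (5).
\end{proof}

\section{Deligne--Lusztig varieties}
In this section we compute the completed local rings of the scheme $S$. Let $x$, $y$ and $z$ be
generic matrices, with $x$ of size $r\times d$, $y$ symmetric of size $d$, and $z$ alternating of
size $d$. Put
\[
C_1=\F[x,y]/I_2(x;y),\qquad C_2=\F[x]/I_2(x).
\]
We recall why these graded rings are domains.

\begin{lemma}\label{lem:toric}
The substitution $x_{li}\mapsto v_lu_i$, $y_{ij}\mapsto u_iu_j$ embeds $C_1$ and $C_2$ in
$\F[u_1,\dots,u_d,v_1,\dots,v_r]$. In particular, their completions $\wh C_1,\wh C_2$ at the origin
are domains.
\end{lemma}
\begin{proof}
The minors exchange the column indices of any two factors of a monomial. The symmetry of $y$
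exchanges the two indices of a factor $y_{ij}$. Together they permute the indices belonging to the
$u$'s arbitrarily. So two monomials with the same image are equal in $C_1$, resp.\ $C_2$.
\end{proof}

\begin{proposition}\label{prop:charts}
Let $U_0\in S(\F)$.
\begin{enumerate}
\item If $\Phi U_0\neq U_0$, then $S$ is smooth at $U_0$. Its dimension there is $d+r$ in case
$(\cZ)$, and $d+r-1$ otherwise.
\item If $\Phi U_0=U_0$, then $\wh\cO_{S,U_0}$ is isomorphic to $\wh C_1$ in case $(\cZ)$, to
$\wh C_2$ in case $(\cZ\cY)$, and to $\F[[x,z]]/I_2(x;z)$ in case $(\cY)$. In the last case the
entries of $z$ are nilpotent, and they vanish on every tangent vector
$\varphi\in\Hom(U_0,\Omega/U_0)$ of $S$ with image in $U_0^\perp/U_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first remove the Frobenius from the equations. Let $U$ be the universal subspace over
$R=\wh\cO_{\Gr,U_0}$, with maximal ideal $\mathfrak m$. The isometry group of $\Omega$ is defined
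over $\F_q$, and its orbit maps on $\Gr$ are smooth. So $U=gU_0$ for an isometry $g$ over $R$ with
$g\equiv1\bmod\mathfrak m$. Then $\Phi U=\Phi(g)U_1$, where $U_1=\Phi U_0$, and
$\Phi(g)\equiv1\bmod\mathfrak m^2$. The $R$-point $\Phi(g)^{-1}U$ of $\Gr$ therefore defines an
automorphism of $R$ which is the identity on the tangent space. It identifies the completion of $S$
at $U_0$ with that of
\[
\Sigma=\bigl\{U\in\Gr\ \big|\ \textstyle\bigwedge^2(U\to\Omega/U_1)=0\bigr\}.
\]

(1) On $\Sigma\setminus\{U_1\}$ the map $U\to\Omega/U_1$ is nowhere zero, so its kernel $H$ is a
subbundle of corank one in $U$ and in $U_1$. Thus $\Sigma\setminus\{U_1\}$ classifies a hyperplane
$H\subset U_1$ together with an isotropic line in $H^\perp/H$ different from $U_1/H$. It is open in a
bundle over $\mathbb P^{d-1}$. The fiber is $\mathbb P^{r+1}$ in case $(\cZ)$, a smooth quadric of
dimension $r$ in case $(\cY)$, and $\mathbb P^r$ in case $(\cZ\cY)$.

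(2) Here $U_1=U_0$. In case $(\cZ\cY)$, write $U$ as the graph of a map $x$ from $U_0$ to a
complement. Then $\Sigma$ is defined by $I_2(x)$. In the other cases write
$\Omega=U_0\oplus\Omega_0\oplus U_0^*$, with $U_0^*$ isotropic and dual to $U_0$, and $\Omega_0$
orthogonal to both. Let $U$ be the graph of $(x;y'):U_0\to\Omega_0\oplus U_0^*$, so that $\Sigma$ is
defined by $I_2(x;y')$ and the isotropy of $U$.

In case $(\cZ)$, isotropy reads $y'-y'^t=x^tJx$ with $J$ alternating. Modulo $I_2(x)$ it says that
$y'$ is symmetric, and we get $C_1$. In case $(\cY)$, take an orthonormal basis of $\Omega_0$.
Isotropy says that $z=y'+\frac12x^tx$ is alternating, and $I_2(x;y')=I_2(x;z)$ by row operations. An
alternating matrix of rank at most one over a field is zero, so the entries of $z$ are nilpotent. To
first order $z=y'$, and $y'$ is the component of $\varphi$ in $\Hom(U_0,\Omega/U_0^\perp)$.
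\end{proof}

\begin{remark}
Thus $S$ is reduced in cases $(\cZ)$ and $(\cZ\cY)$. In case $(\cY)$ with $d\geq2$ it is non-reduced
at its $\F_q$-rational points. This is the only place where Proposition \ref{prop:flat}(2) will be
needed.
\end{remark}

\section{Relation between Bruhat--Tits strata and Deligne--Lusztig varieties}\label{sec:relation}
In this section we construct $\Psi$ and finish the proofs.

\subsection{The morphism $\Psi$}
By \eqref{eq:sandwich} and the inclusion $\pi B\subseteq A$, there are isogenies over $\cS$
\[
X_A\xrightarrow{\ a\ }X'\xrightarrow{\ b\ }X_A,\qquad ba=\Pi,\quad ab=\Pi.
\]
As in \cite[\S4]{VW}, it follows that $\cS$ is a projective $\F$-scheme. Indeed, a point of $\cS$ is
determined by $\ker a$, and the finite locally free subgroups of $X_A[\Pi]$ of order $q^d$ form a
projective scheme. The conditions for the quotient to give a point of $\cS$ are closed, by
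\cite[Prop.~2.9]{RZ} and Corollary \ref{cor:modular}.

Since $\uV\breve A=\pi\breve A$, the Lie algebra of $X_A$ over $\cS$ is
$E=(A/\pi A)\otimes_{\F_q}\cO_\cS$. It contains $\Omega\otimes\cO_\cS$. Put
$U=\ker(\Lie a)\subseteq E$.

\begin{proposition}\label{prop:immersion}
The sheaf $U$ is a subbundle of rank $d$. It defines a closed immersion $\Psi:\cS\to S$ which is
bijective on $\F$-points.
\end{proposition}
\begin{proof}
\emph{Step 1: subbundles.} As $\Pi$ kills $E$, the maps $\Lie a$ and $\Lie b$ form a complex
$E\to\Lie X'\to E$. Its fiber at an $\F$-point is
\[
\breve A/\pi\breve A\longrightarrow L/\uV L\xrightarrow{\ \Pi\ }\breve A/\pi\breve A,
\]
which is exact, since $\uV L\subseteq\pi\breve B\subseteq\breve A$. For a three-term complex of vector
bundles with exact fibers, the kernels and images of both maps are subbundles and commute with base
change. Hence $U$ and $U'=\operatorname{im}(\Lie b)$ are subbundles of $E$. Their fibers are
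$\uV L/\pi\breve A$ and $\pi L/\pi\breve A$, so both have rank $d$.

\emph{Step 2: isotropy.} The map $E\to\Lie X_B$ has kernel $\Omega\otimes\cO_\cS$ and factors through
$\Lie a$. So $U\subseteq\Omega\otimes\cO_\cS$. Let $\widetilde U\subseteq D(X_A)$ be the preimage of
$U$. Then
\begin{equation}\label{eq:Fil}
D(a)(\widetilde U)=\Fil X'.
\end{equation}
Indeed, the inclusion $\subseteq$ holds by the definition of $U$, and on fibers the map is the
surjection $\uV L/\pi_0\breve A\to\uV L/\pi_0L$.

By (D1), $\Fil X'$ is isotropic for $\langle u,\lambda v\rangle$ if $X'=X$, and for
$\langle\lambda'u,v\rangle$ if $X'=X^\vee$. As the framing respects the polarizations, the pull-back
of this form to $D(X_A)=(\breve A/\pi_0\breve A)\otimes\cO_\cS$ is the reduction of the form
$\langle u,v\rangle$, resp.\ $\langle\Pi u,v\rangle$, on $\breve A$. On $\pi\breve B$ this induces
$\delta^{-1}$ times the form on $\Omega$. So $U$ is isotropic by \eqref{eq:Fil}, and we obtain
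$\Psi:\cS\to\Gr$.

\emph{Step 3: Frobenius.} Since $\uV=\tau^{-1}\Pi$, we have $\Fr_{X_A}=\theta\Pi$ for an isomorphism
$\theta:X_A\to X_A^{(q)}$. On Lie algebras, $\theta$ is the identification $E=E^{(q)}$ given by the
$\F_q$-structure $A/\pi A$. By functoriality of Frobenius,
\[
\Fr_{X'}\circ a=a^{(q)}\circ\Fr_{X_A}=a^{(q)}\theta ba,
\qquad\text{hence}\qquad\Fr_{X'}=a^{(q)}\theta b.
\]
Frobenius is zero on Lie algebras, so $U'\subseteq\ker(\Lie a^{(q)})=\Phi U$. Comparing ranks, we get
$U'=\Phi U$.

\emph{Step 4: the rank condition.} The endomorphism $\Pi=ab$ of $\Lie X'$ now factors as
\begin{equation}\label{eq:factor}
\Lie X'\twoheadrightarrow\Phi U\longrightarrow(\Omega\otimes\cO_\cS)/U\hookrightarrow\Lie X',
\end{equation}
where the outer maps are locally split. By Proposition \ref{prop:flat}(1), the second exterior power
of the middle map vanishes. So $\Psi$ factors through $S$.

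\emph{Step 5: closed immersion.} On $\F$-points, $\Phi\circ\Psi$ is the bijection of Lemma
\ref{lem:bijection}, and $\Phi$ permutes $S(\F)$. So $\Psi$ is bijective on $\F$-points. For a point
of $\cS(\F[\epsilon])$, the map $D(a)$ is constant under the identification of (D3). Thus $U$
determines $\Fil X'$ by \eqref{eq:Fil}, and hence determines $X'$ and $X$. The additional structures
are determined by rigidity. So $\Psi$ is injective on tangent spaces. A proper morphism that is
injective on $\F$-points and on tangent spaces is a closed immersion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DL}}
By Proposition \ref{prop:immersion}, $\cS$ is the closed subscheme of $S$ defined by a nilpotent
ideal. We must show that it is reduced. This is clear wherever $S$ is reduced. By Lemma
\ref{lem:toric} and Proposition \ref{prop:charts}, it remains to treat case $(\cY)$ at a point with
$\Phi U_0=U_0$, that is, with $\tau M=M$. Here
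\[
U_0=\pi M^\sharp/\pi\breve\Lambda_2^\sharp,\qquad
U_0^\perp/U_0=M/\pi M^\sharp\ \subseteq\ \Omega/U_0=\breve\Lambda_2/\pi M^\sharp
\ \subseteq\ M^\sharp/\pi M^\sharp.
\]

Consider a tangent vector of $\cS$ at this point. Then $U$ is the graph of $\epsilon\varphi$ for some
$\varphi\in\Hom(U_0,\Omega/U_0)$, while $\Phi U=U_0\otimes\F[\epsilon]$. The middle map of
\eqref{eq:factor} is $-\epsilon\varphi$. So $\varphi$ has the same image as the endomorphism $T$ of
Proposition \ref{prop:flat}(2), and this image lies in $U_0^\perp/U_0$.

In the coordinates of Proposition \ref{prop:charts}(2), the entries of $z$ therefore vanish on the
tangent space of $\cS$. Hence the entries of $x$ generate the maximal ideal of $\wh\cO_{\cS,M}$, and
the first map in
\[
\wh C_2=\F[[x]]/I_2(x)\longrightarrow\wh\cO_{\cS,M}\longrightarrow
\bigl(\wh\cO_{S,U_0}\bigr)_\red=\wh C_2
\]
is surjective. The composite is the identity. So $\wh\cO_{\cS,M}\cong\wh C_2$, which is reduced.\qed

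\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:DL}, the strata are reduced projective schemes, and so they are closed subschemes
of $\cN_\red$. The relations (1)--(6) can therefore be checked on $\F$-points, which was done in
Proposition \ref{prop:sets}.

The family of strata is locally finite. Indeed, over a quasi-compact open subset of $\cN_\red$, both
$\pi_0^k\rho$ and $\pi_0^k\rho^{-1}$ are isogenies for some $k$, so the points $M$ lie between two
fixed lattices. If the stratum indexed by $\Lambda$ contains $M$, then
$\pi M\subseteq\breve\Lambda\subseteq\pi^{-1}M$. This leaves finitely many $\Lambda$. Hence the union
of the strata is a closed subscheme of $\cN_\red$. It contains every $\F$-point by Proposition
\ref{prop:sets}, so it is all of $\cN_\red$.\qed

\subsection{Proof of Corollary \ref{cor:local}}
Away from the worst points we apply Proposition \ref{prop:charts}(1). The worst points of $\cS$ are
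the $\F_q$-rational points of $\Gr$, and these exist except in case $(\cY)$ with $r=0$. We have shown
that the completed local ring at such a point is $\wh C_1$ in case $(\cZ)$, and $\wh C_2$ otherwise.

By Lemma \ref{lem:toric}, $C_1$ and $C_2$ are the rings of the normal affine semigroups
\[
\{(\alpha,\beta)\in\mathbb N^d\times\mathbb N^r\mid|\alpha|-|\beta|\in2\mathbb N\},\qquad
\{(\alpha,\beta)\in\mathbb N^d\times\mathbb N^r\mid|\alpha|=|\beta|\},
\]
where $\mathbb N=\{0,1,\dots\}$. Their ranks are $d+r$ and, for $r\geq1$, $d+r-1$. The ring of a
normal affine semigroup is normal and Cohen--Macaulay. It is Gorenstein if and only if the primitive
linear forms defining the facets all take the value $1$ at some lattice point
\cite[Thms.~6.1.4, 6.3.5]{BH}.

Since the relations are quadratic, our rings are regular exactly when there are no $2\times2$ minors.
This means $d=1$ for $C_1$, and $\min(d,r)=1$ for $C_2$. In the singular cases the facet forms are the
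$\alpha_i$ and the $\beta_l$, together with $(|\alpha|-|\beta|)/2$ for $C_1$ when $r\geq1$. So $C_2$
is Gorenstein if and only if $d=r$. Likewise $C_1$ is Gorenstein if and only if $d=r+2$, or $r=0$ and
$d$ is even. Substituting the values of $d$ and $r$ from \S\ref{sec:table} gives the table.\qed

\end{document}
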